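\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\supp}{supp}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fq}{{\mathbb{F}_q}}
\newcommand{\Fbar}{\overline{\mathbb{F}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\GG}{\mathcal{G}}
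\newcommand{\bG}{\mathbf{G}}
\newcommand{\ulM}{\underline{M}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\chr}{\varepsilon}
\newcommand{\Ls}{L^{\rm sep}}
\newcommand{\cyc}{{\rm cyc}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Primitive Points and a Geometric Sieve\\ for Pure Anderson Motives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove the analog of the primitive root conjecture of Artin, Lang and Trotter for pure Anderson motives of arbitrary dimension. Let $E$ be a uniformizable, semisimple, pure abelian Anderson module over a global function field, with separable endomorphism algebra, and let $\alpha$ be a point killed by no non-zero endomorphism. We determine the limit distribution of the quotients $E(\F_x)/A\alpha$, and we decide which quotients occur with positive density. The main tool is a bound, valid for every pure $A$-motive of generic characteristic, on the congruences between Frobenius and an invariant subvariety of codimension two in the monodromy group. It yields a geometric sieve for Frobenius elements which requires no open image theorem.
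\end{abstract}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Anderson's pure $t$-motives \cite{An} and their generalization, the pure $A$-motives, take the place of abelian varieties in function field arithmetic. Bornhofen and Hartl \cite{BH} made this precise for morphisms, isogenies and Tate modules. Over a global field $L$ one then wants to know how the reductions of such a motive vary with the place. The Chebotarev theorem answers every question that involves finitely many Tate modules. Many natural questions involve all of them at once, and the oldest of these is Artin's: how often does a given point generate the group of points of the reduction?

Hooley \cite{Ho} settled this for the multiplicative group under the generalized Riemann hypothesis. Lang and Trotter \cite{LT} stated the conjecture for elliptic curves. There the Riemann hypothesis is not known to suffice, because the division fields grow too fast; Gupta and Murty \cite{GM} needed complex multiplication or a subgroup of large rank. The literature on Drinfeld modules meets the same obstacle. It treats rank one \cite{Hs,HY,KT2}, rank two with complex multiplication \cite{KT2}, and submodules of large rank \cite{AG,KT1}. For the related cyclicity problem see \cite{CS,JSV}. In higher rank one relies on the open image theorem of Pink and R\"utsche \cite{PR} and on Pink's Kummer theory \cite{Pi}.

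In this article we solve the problem in arbitrary dimension, where the monodromy group need not be a general linear group. Let $E$ be an abelian Anderson $A$-module over $L$ of generic characteristic. Assume that it is pure, uniformizable and semisimple with separable endomorphism algebra. Let $\alpha\in E(L)$ be killed by no non-zero endomorphism; for simple $E$ this just says that $\alpha$ is not torsion. To each element $\gamma$ of the absolute Galois group, Kummer theory attaches an $A$-module $B(\gamma)$. For every finite $A$-module $B$ we prove (\ref{ThmMain})
\[
\frac{\#\{\text{places $x$ of degree $d$}:\ E(\F_x)/A\alpha\cong B\}}{\#\{\text{places $x$ of degree $d$}\}}\;=\;c_d(B)+o(1)\,.
\]
The constant $c_d(B)$ is periodic in $d$. It is the Haar measure of the set of $\gamma$ of degree $d$ and of cyclic type with $B(\gamma)\cong B$. The case $B=0$ is the conjecture of Lang and Trotter. Being of cyclic type (\ref{DefCyclic}) depends only on a connected component of the monodromy group, and on the other components the index of $A\alpha$ is always exponentially large. On the components of cyclic type no mass escapes, so the index is bounded outside a set of places of arbitrarily small density. Moreover, $c_d(B)$ is positive unless there is an obstruction at finitely many specified primes.

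Behind this lies a theorem on arbitrary pure $A$-motives. Let $Z$ be a conjugation invariant subscheme which has codimension at least two in the monodromy group. Then for almost all places of degree $d$, the largest modulus for which Frobenius lies in $Z$ has degree $o(d)$; see \ref{ThmGCD}. The proof uses a feature of $A$-motives which abelian varieties lack: Frobenius is a product of $d$ conjugates of one matrix with entries of bounded degree. We cut off the last $m$ factors and construct an auxiliary polynomial from the others. A large congruence with $Z$ forces this polynomial to vanish. Its height is about $q^{d-m}$, which is too small for it to vanish at a positive proportion of the $q^d$ points (\ref{PropStepanov}).

The primes of intermediate size are usually handled by computing the Galois image modulo each prime. We show instead that the bound for large primes, applied in a smaller degree, already controls them. The outcome is a geometric sieve for Frobenius elements (\ref{ThmSieve}), in the spirit of the sieve for integral points of Ekedahl \cite{Ek}; see also \cite{Bh}.

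Several ingredients have well known models. Auxiliary polynomials for greatest common divisors go back to Bugeaud, Corvaja and Zannier \cite{BCZ}, and counting Frobenius elements as zeroes of functions on a covering is the method of Stepanov and Bombieri \cite{Bo}. The positivity of the constants adapts Raynaud's bound on tame inertia \cite{Ra} and Serre's use of inertia tori, for which see \cite{Wi}. Beyond the basic theory and the Weil bound we use the Tate conjecture of Taguchi and Tamagawa and two theorems of Stalder \cite{St}. They are stated where they are needed. We do not treat special characteristic, and without uniformizability we obtain only the upper bound $q^{o(d)}$ for the index, not its distribution.

\subsection*{Notation}

We fix the following data.

\medskip
\noindent
\begin{tabular}{@{}p{0.22\textwidth}@{}p{0.78\textwidth}@{}}
$C,\ \infty$ & a smooth projective geometrically irreducible curve over the finite field $\Fq$ of characteristic $p$, and a rational point on it,\\
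$A,\ Q$ & the ring $\Gamma(C\smallsetminus\{\infty\},\mathcal O_C)$ and its fraction field,\\
$A_{\le e}$ & the space of elements of $A$ with a pole of order $\le e$ at $\infty$,\\
$A_\ell,\ Q_\ell,\ \F_\ell$ & the completions and the residue field at a prime $\ell$ of $A$,\\
$L,\ c^*$ & a global function field over $\Fq$ and an \emph{injective} $\Fq$-homomorphism $A\to L$,\\
$X=\Spec R$ & a smooth affine model of $L$ with $c^*(A)\subset R$, which we shrink when needed,\\
$D$ & the reduced divisor formed by the places of $L$ outside $X$,\\
$A_R,\ \sigma,\ K$ & the ring $A\otimes_\Fq R$, its endomorphism $a\otimes u\mapsto a\otimes u^q$, and $\Quot(A_R)$,\\
$J$ & the ideal of $A_R$ generated by all $a\otimes1-1\otimes c^*(a)$.
\end{tabular}

\medskip
\noindent
The letter $d$ always denotes a multiple of the degree over $\Fq$ of the constant field of $L$. We write

\medskip
\noindent
\begin{tabular}{@{}p{0.22\textwidth}@{}p{0.78\textwidth}@{}}
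$X_d$ & for $\Hom_\Fq(R,\F_{q^d})$, with uniform probability $\PP_d$ and mean value $\EE_d$,\\
$\chr(x)$ & for the characteristic point $\ker(x\circ c^*)$ of $x\in X_d$,\\
$\GG,\ \GG_d$ & for $\Gal(\Ls/L)$, and the set of its elements inducing $u\mapsto u^{q^{-d}}$ on $\Fbar_q$,\\
$\mu_d$ & for the $\GG_0$-invariant probability measure on $\GG_d$.
\end{tabular}

\medskip
\noindent
We put $\deg\fm=\dim_\Fq A/\fm$. All but $O(q^{d/2})$ points $x\in X_d$ satisfy $\deg\chr(x)=d$, and a place of degree $d$ accounts for $d$ points. So limits of $\PP_d$ are the same as limits of proportions of places.

An element of $A_R$ has \emph{degree} $\le e$ and \emph{height} $\le h$ if it lies in $A_{\le e}\otimes H^0(hD)$. For matrices and polynomials these words refer to the coefficients. On a finite covering of $X$ heights are measured with the pullback of $D$. Both quantities are subadditive under products, and $\sigma$ multiplies heights by at most $q$. By Cramer's rule, a homogeneous linear system over $L$ in $u$ unknowns with coefficients of height $\le h$ has a basis of solutions of height $\le uh$. For any field $k\supset\Fq$ a non-zero element of $A_{\le e}\otimes k$ has at most $e$ zeroes, counted with degree and multiplicity.

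\section{Frobenius and monodromy}\label{SectFrob}

\begin{Definition}
An \emph{$A$-motive} $\ulM=(M,\tau)$ of rank $r$ over $L$ is a projective $A\otimes L$-module $M$ of rank $r$ with a linear map $\tau:\sigma^*M\to M$ whose cokernel is killed by a power of $J$. It is \emph{pure of weight} $w=k/l>0$ if $t^k\tau^l$ is an isomorphism on some lattice at $\infty$, where $t$ is a uniformizer at $\infty$; see \cite[\S1]{BH}. We call $\ulM$ \emph{mixed} if it is an iterated extension of pure $A$-motives and of $A$-motives $(P\otimes L,\sigma)$ with $P$ a projective $A$-module.
\end{Definition}

Until the end of Section~\ref{SectSieve} let $\ulM$ be mixed. We spread it out over $R$, together with its filtration and the lattices at $\infty$. Its Tate modules $T_\ell\ulM$ are the covariant ones of \cite[\S9]{BH}, formed by $\tau$-invariants, and $\rho_\ell$ is the action of $\GG$ on them. For $x\in X_d$ the reduction $\ulM_x$ has the Frobenius endomorphism $\pi_x=\tau^d$. If $\ell\ne\chr(x)$, then $\rho_\ell$ is unramified at $x$, and the geometric Frobenius $\Frob_x\in\GG_d$ acts on $T_\ell\ulM\cong T_\ell\ulM_x$ as $\pi_x$.

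We fix a prime $\lambda$ of $A$ and write $A_\lambda=\F_\lambda[[z]]$ and $\rho=\rho_\lambda$. The \emph{monodromy group} $G$ is the Zariski closure of $\rho(\GG)$. Let $g$ be its dimension and $G^\circ$ its identity component, and put $\Gamma=\rho(\GG_0)\cap G^\circ$.

\begin{Lemma}\label{LemmaWeights}
\begin{enumerate}
\item The characteristic polynomial of $\pi_x$ has coefficients in $A$, and its roots are units outside $\chr(x)$ and $\infty$. If $\ulM$ is pure of weight $w$, they have absolute value $q^{wd}$ at every place above $\infty$.
\item $\Gamma$ is Zariski dense in $G^\circ$.
\item If $\ulM$ is pure, then $G^\circ$ contains the scalars.
\end{enumerate}
\end{Lemma}

\begin{proof}
1. The coefficients lie both in $A\otimes\F_{q^d}$ and in $A_\ell$, and $\pi_x$ is invertible outside $\chr(x)$. In the pure case $t^{kd}\pi_x^l$ is an automorphism of a lattice at $\infty$.

2. The closure $G_0$ of $\rho(\GG_0)$ is normal in $G$. A faithful representation of $G/G_0$ is a subquotient of a tensor construction on $V_\lambda\ulM$. For $d>0$ the whole set $\GG_d$ acts on it through one element $\beta$. Each eigenvalue of $\beta$ is a Laurent monomial in the eigenvalues of $\pi_x$, for every $x\in X_d$. Take $d$ large and use two points with different $\chr(x)$. By 1 the eigenvalue is a unit at all finite places, and its absolute values above $\infty$ are all equal. By the product formula it is a root of unity. As the characteristic is $p$, the element $\beta$ has finite order. So $G/G_0$ is finite, which implies 2.

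3. The semisimple part of $\rho(\Frob_x)$ generates the diagonalizable group defined by the multiplicative relations among its eigenvalues. By 1 the exponents in each such relation add up to zero.
\end{proof}

Choose $0\ne a\in\lambda$ and shrink $X$ so that $c^*(a)\in R^\times$. A power $b$ of $a\otimes1-1\otimes c^*(a)$ kills $\coker\tau$. We realize $M$ as a direct summand of $A_R^s$. Extending by zero on the complements, we regard all maps between the modules $(\sigma^i)^*M$ as $s\times s$ matrices. Let $T$ and $S$ be the matrices of $\tau$ and $b\tau^{-1}$. For a polynomial $F\in A_R[Y]$ in a matrix variable $Y$ we write $F(x;Y)$ for its specialization at $x$.

\begin{Lemma}\label{LemmaCheb}
There is a constant $C_0$ with the following property. Let $\varphi$ be a class function on $\GG$ with $|\varphi|\le1$ which depends only on the action on the Tate modules modulo an ideal $\fm\ne0$. Then
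\[
\EE_d\,\varphi(\Frob_x)\;=\;\int\varphi\,d\mu_d+O\bigl(q^{C_0\deg\fm-d/2}\bigr)\,.
\]
The $O(\deg\fm)$ points with $\chr(x)\mid\fm$ may be given any values bounded by $1$.
\end{Lemma}

\begin{proof}
The relevant Galois extension $L_\fm/L$ has degree at most $q^{r^2\deg\fm}$. It is generated by the values of the $\tau$-equivariant $R$-linear maps $M/\fm M\to\Ls$. Evaluate such a map on the products of the $s$ generators of $M$ with an $\Fq$-basis of $A/\fm$. The values $u_i$ satisfy equations
\begin{equation}\label{EqAS}
u_i^q=\textstyle\sum_jc_{ij}u_j
\end{equation}
in which the height of the $c_{ij}\in R$ is at most that of $T$. At every place (\ref{EqAS}) gives $\max|u_i|^{q-1}\le\max|c_{ij}|$. So $L_\fm$ is generated over $\Fq$ by functions of height $O(1)$. It therefore has a projective model of degree $O([L_\fm:L])$, and its genus is $O([L_\fm:L]^2)$. The assertion is now the Chebotarev theorem with the error term given by Weil's bound for the twists of this curve.
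\end{proof}

Let $R_k\subset\Ls$ be the finite \'etale Galois extension of $R$ generated by $\F_\lambda$ and by the $\tau$-invariants modulo $\lambda^k$, and let $R_\infty=\bigcup R_k$. The expansion $A\to\F_\lambda[[z]]$ gives an injection $A_R\to R_\infty[[z]]$, and there is a canonical isomorphism
\[
\Psi:\;T_\lambda\ulM\otimes_{A_\lambda}R_\infty[[z]]\;\longrightarrow\;M\otimes_{A_R}R_\infty[[z]]\,.
\]
For $\gamma\in\GG$ we put $U_\gamma=\Psi\rho(\gamma)\Psi^{-1}$. If $y:R_\infty\to\Fbar_q$ extends $x$ and $\gamma$ is a geometric Frobenius at $y$, then
\begin{equation}\label{EqSpec}
y(U_\gamma)=\pi_x\qquad\text{as matrices over }\Fbar_q[[z]]\,.
\end{equation}

\begin{Lemma}\label{LemmaU}
\begin{enumerate}
\item The coefficients of $1,z,\ldots,z^{k-1}$ in $U_\gamma$ depend only on $\rho(\gamma)$ modulo $\lambda^k$. They lie in $R_k$ and have height $O(k)$.
\item There is a closed subgroup $\bG\subset\GL(M\otimes K)$, defined over $K$, which becomes $\Psi G\Psi^{-1}$ over $\Ls((z))$.
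\end{enumerate}
\end{Lemma}

\begin{proof}
1. Modulo $z^k$, the matrix $U_\gamma$ is the image of a matrix $U$ over $A/\lambda^k\otimes R_k$ which commutes with $\tau$. Thus $\sigma(U)=b^{-1}SUT$. By the geometric series $b^{-1}$ has height $O(k)$ modulo $\lambda^k$. So the coordinates of $U$ satisfy a system (\ref{EqAS}) with coefficients of height $O(k)$.

2. Both $V_\lambda$ and $\ulM\mapsto M\otimes K$ are fiber functors on the Tannakian category generated by $\ulM$ up to isogeny, and $\Psi$ identifies them over $\Ls((z))$. Let $\bG$ be the automorphism group of the second. Stalder \cite[Theorem 1.2]{St} proves, for any $A$-motive over a finitely generated field, that the automorphism group of the first is the Zariski closure of the Galois image.
\end{proof}

\begin{Definition}\label{DefZ}
Let $Z\subset\GL_{r,A}$ be a closed subscheme which is stable under conjugation.
\begin{enumerate}
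\item For $\gamma\in\GG$ let $\fz(\gamma)$ be the formal product $\prod\ell^{n_\ell}$, where $n_\ell\le\infty$ is the supremum of all $n$ such that $\rho_\ell(\gamma)$ modulo $\ell^n$ lies in $Z(A/\ell^n)$. For $x\in X_d$ let $\fz(x)$ be the part of $\fz(\Frob_x)$ prime to $\chr(x)$.
\item Let $G'$ be the union of those components of $G$ whose intersection with $Z$ is empty or has codimension at least two. Put $\GG'=\rho^{-1}(G')$.
\end{enumerate}
\end{Definition}

For instance, if $Z$ is defined by two invariant polynomials, then $\fz(x)$ is the greatest common divisor of their values at Frobenius, away from $\chr(x)$.

By invariance $Z$ defines a closed subscheme $Z_M\subset\GL(M)$ over $A_R$. An ideal $\fm$ prime to $\chr(x)$ divides $\fz(x)$ if and only if $\pi_x$ lies in $Z_M$ modulo $\fm$. Applying the condition in 2 to $\bG$ and $Z_M$ gives a union of components $\bG'$, defined over $K$, which corresponds to $G'$. By (\ref{EqSpec}),
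\begin{equation}\label{EqInG}
F(x;\pi_x)=0\qquad\text{if $F\in A_R[Y]$ vanishes on $\bG'$ and $\Frob_x\in\GG'$.}
\end{equation}
Let $K[\bG']_{\le N}$ be the space of restrictions to $\bG'$ of polynomials of degree $\le N$ in $Y$. All geometric components of $\bG$ are linear translates of one another. So they have the same Hilbert function $H^\circ(N)$, which grows like a positive multiple of $N^g$.

\section{Polynomials on the Galois image}

The group $\Gamma$ need not be open in $G^\circ(Q_\lambda)$, as the $p$-th tensor power of the Carlitz motive shows. Nevertheless polynomials are rarely small on it. The following word lets us treat two rates of decay together.

\begin{Definition}
A function of $k$ is \emph{negligible} if it tends to $0$ and if, in case $G^\circ$ has no non-trivial unipotent quotient, it is $O(k^{-\kappa})$ for some $\kappa>0$.
\end{Definition}

\begin{Lemma}\label{LemmaExp}
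Let $u_1,\ldots,u_h$ be distinct $1$-units in a complete algebraically closed field of characteristic $p$ with valuation $v$. Let $\eta(k)$ be the supremum, over all non-zero tuples $(c_j)$, of the measure of
\[
\bigl\{\,n\in\Z_p:\ v\bigl(\textstyle\sum_jc_ju_j^n\bigr)\ge k+\min_jv(c_j)\,\bigr\}\,.
\]
Then $\eta(k)=O(k^{-\kappa})$ for some $\kappa>0$.
\end{Lemma}

\begin{proof}
The Vandermonde matrix of the $u_j$ is invertible. So there is a $k_1>0$ such that for $k=k_1$ the set in question always misses one of $0,\ldots,h-1$. Choose $i\ge1$ with $p^iv(u_j-1)\ge k_1$ for all $j$. Then the set for $k_1$ is a union of at most $p^i-1$ classes modulo $p^i$. On the class of $n_0$ we have
\[
\sum_jc_ju_j^{n_0+p^in}=\Bigl(\sum_j(c_ju_j^{n_0})^{1/p^i}u_j^n\Bigr)^{p^i}.
\]
Hence $\eta(p^ik)\le(1-p^{-i})\,\eta(k)$ for $k\ge k_1$, and we iterate.
\end{proof}

\begin{Proposition}\label{PropSmall}
Fix $N$. Let $\omega(k)$ be the supremum of the Haar measure of
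\[
\bigl\{\,\gamma\in\Gamma:\ |f(\gamma)|\le|z|^k\,\textstyle\sup_\Gamma|f|\,\bigr\}
\]
over all non-zero polynomial functions $f$ of degree $\le N$ on $G^\circ$ with coefficients in $\Ls((z))$. Then $\omega$ is negligible.
\end{Proposition}

\begin{proof}
Apply an $\F_\lambda$-linear form $\Ls\to\F_\lambda$ coefficientwise. This does not increase any $|f(\gamma)|$, and a suitable form preserves the supremum. So we may assume that $f$ has coefficients in $Q_\lambda$ and $\sup_\Gamma|f|=1$. By Lemma~\ref{LemmaWeights} the supremum is a norm, and these $f$ form a compact set.

If $\omega$ did not tend to $0$, a limit of such functions would vanish on a set of positive measure. But proper subvarieties of $G^\circ$ have measure zero, by the following standard argument. Take an irreducible subvariety of positive measure and minimal dimension. Its distinct $\Gamma$-translates meet in null sets, so they are finite in number. Its stabilizer is therefore Zariski dense, and it equals $G^\circ$.

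Now assume that $G^\circ$ has no non-trivial unipotent quotient. For $\gamma\in\Gamma$ with $\gamma\equiv1$ modulo $z$, the element $\gamma^{p^r}$ is semisimple and its eigenvalues are $1$-units. Since $1$-units are torsion free, it generates a dense subgroup of a torus. These tori generate a closed normal subgroup of $G^\circ$. The quotient has exponent dividing $p^r$, so it is unipotent and hence trivial. Thus there are finitely many such elements $\gamma_1,\ldots,\gamma_m\in\Gamma$, generating tori $T_i$, for which multiplication $T_1\times\ldots\times T_m\to G^\circ$ is surjective. For $\gamma\in\Gamma$ write
\[
f(\gamma t_1\cdots t_m)=\textstyle\sum_\chi c_\chi\cdot\chi(t_1,\ldots,t_m)\,,
\]
where $\chi$ runs through a finite set of characters depending only on $N$. By the equivalence of norms, $\max|c_\chi|$ is bounded below independently of $f$ and $\gamma$. Choose integers $a_i$ such that the $1$-units $u_\chi=\chi(\gamma_1^{a_1},\ldots,\gamma_m^{a_m})$ are distinct. Lemma~\ref{LemmaExp} applies to $n\mapsto f(\gamma\gamma_1^{a_1n}\cdots\gamma_m^{a_mn})$. Integrating over $\gamma$ and using the invariance of Haar measure gives $\omega(k)=O(k^{-\kappa})$.
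\end{proof}

\section{Equations of small height}

The next result says that Frobenius rarely satisfies equations whose height is noticeably smaller than the number of points. The equations are allowed to depend on $d$.

\begin{Proposition}\label{PropStepanov}
Fix $N$ and $\eta>0$. For each large $d$ let $\mathcal F_d\subset A_R[Y]$ be a set of polynomials of degree $\le N$ in $Y$ and of height $\le q^{(1-\eta)d}$. Assume that $\mathcal F_d$ spans a subspace of codimension less than $H^\circ(N)$ in $K[\bG']_{\le N}$. Then
\[
\PP_d\bigl(\Frob_x\in\GG'\text{ and }F(x;\pi_x)=0\text{ for all }F\in\mathcal F_d\bigr)
\]
is a negligible function of $d$.
\end{Proposition}

\begin{proof}
Put $h=q^{(1-\eta)d}$, $H^\circ=H^\circ(N)$ and $\mathcal O=\Ls[[z]]$, and call $x$ \emph{bad} if it belongs to the event. Fix monomials $e_1,\ldots,e_H$ forming a basis of $K[\bG']_{\le N}$. Choose $F_1,\ldots,F_u\in\mathcal F_d$ which are linearly independent on $\bG'$, with $H-u<H^\circ$. Multiply them by a fixed element of $A_R$ and subtract polynomials vanishing on $\bG'$. We can thus arrange $F_j=\sum_ic_{ji}e_i$ with $c_{ji}\in A_R$ of height $O(h)$. By (\ref{EqInG}) we still have $F_j(x;\pi_x)=0$ at bad points.

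Among the $u\times u$ submatrices of $(c_{ji})$ choose one whose determinant has the smallest $z$-order $v$, and multiply $(c_{ji})$ by its adjugate. All new entries are zero or, up to sign, maximal minors of the old matrix. So their height is still $O(h)$, they are divisible by $z^v$, and the polynomials $F'_j=z^{-v}F_j$ span a direct summand of $\bigoplus\mathcal Oe_i$ of rank $u$.

We claim that there is a constant $k_0$, independent of $d$, such that on every coset $\rho(\gamma)\Gamma$ with $\gamma\in\GG'$ some $F'_j(U_{\gamma'})$ is non-zero modulo $z^{k_0+1}$. Indeed, by Lemma~\ref{LemmaWeights} there are $\gamma_1,\ldots,\gamma_{H^\circ}\in\rho^{-1}(\Gamma)$ which impose independent conditions on polynomials of degree $\le N$. The matrix $\bigl(e_i(U_{\gamma\gamma_l})\bigr)_{l,i}$ then has rank $H^\circ$ for every $\gamma\in\GG'$. By compactness its elementary divisors divide a fixed $z^{k_0}$. So its image modulo $z^{k_0+1}$ needs $H^\circ$ generators. It therefore cannot vanish modulo $z^{k_0+1}$ on a direct summand of corank less than $H^\circ$. This proves the claim.

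Let $k$ be large. Call $\gamma\in\GG'$ \emph{degenerate} if $F'_j(U_\gamma)\equiv0$ modulo $z^k$ for all $j$. This depends only on $\rho(\gamma)$ modulo $\lambda^k$. By the claim and Proposition~\ref{PropSmall}, the degenerate elements have $\mu_d$-measure at most $\omega(k-k_0)$. By Lemma~\ref{LemmaCheb}, the points $x$ whose whole Frobenius class is degenerate have probability at most $\omega(k-k_0)+q^{O(k)-d/2}$.

For each of the $q^{O(k)}$ non-degenerate elements $\gamma$ modulo $\lambda^k$, choose a non-zero coefficient $\varphi_\gamma\in R_k$ of some $F'_j(U_\gamma)$ modulo $z^k$. By Lemma~\ref{LemmaU} it has height $O(h+k)$, so it has at most $(h+k)q^{O(k)}$ zeroes. Every remaining bad $x$ has an extension $y$ with non-degenerate Frobenius $\gamma$. By (\ref{EqSpec}) we have $z^v\,y(F'_j(U_\gamma))=F_j(x;\pi_x)=0$, whence $y(\varphi_\gamma)=0$. Altogether the bad points have probability at most
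\[
\omega(k-k_0)+q^{O(k)}\bigl(q^{-d/2}+q^{-\eta d}\bigr)\,.
\]
It remains to take $k=\lfloor\eta'd\rfloor$ with a sufficiently small $\eta'>0$.
\end{proof}

\section{Congruences satisfied by Frobenius}

Let $C_1\ge1$ bound the degrees of $T$, $S$ and $b$. For $n\ge1$ put
\[
T_n=T\,\sigma(T)\cdots\sigma^{n-1}(T)\,,\qquad S_n=\sigma^{n-1}(S)\cdots\sigma(S)\,S\,,\qquad b_n=b\,\sigma(b)\cdots\sigma^{n-1}(b)\,.
\]
These have degree $\le C_1n$ and height $O(q^n)$. If $d=n+m$ and $x\in X_d$, then
\begin{equation}\label{EqCut}
\pi_x=T_n(x)\cdot\Theta_x\,,\qquad\text{where }\Theta_x=\sigma^n(T_m)(x)\text{ has degree }\le C_1m\,.
\end{equation}
For $f\in A_R[Y]$ of degree $\le N$ in $Y$ we define
\[
f^\sharp(Y)=b_n^N\,f\bigl(b_n^{-1}S_nY\bigr)\in A_R[Y]\,,\qquad\text{so that}\qquad f^\sharp(x;\pi_x)=b_n(x)^Nf(x;\Theta_x)\,.
\]

\begin{Theorem}\label{ThmGCD}
Let $\ulM$ be a mixed $A$-motive over $L$ and let $Z$ be as in Definition~\ref{DefZ}. Then for every $\delta>0$ the probability
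\[
\PP_d\bigl(\Frob_x\in\GG'\text{ and }\deg\fz(x)\ge\delta d\bigr)
\]
is negligible.
\end{Theorem}

\begin{proof}
We may assume $\delta\le1$ and $G'\ne\emptyset$. Intersect $Z_M$ with the schematic closure of $\bG'$ in $\GL(M)$, and let $I\subset A_R[Y]$ be the ideal of polynomials which vanish on this scheme. Let $P\subset A_R[Y]$ be the module of polynomials of degree $\le N$ in $Y$. By the definition of $G'$, the rank $H_Z$ of $P/(P\cap I)$ is $O(N^{g-2})$. So we can fix $N$ with
\begin{equation}\label{EqN}
4\,\delta^{-1}(C_1N+1)\,H_Z<H^\circ(N)\,.
\end{equation}
This is where the codimension is used. Choose $A_R$-linear forms $\phi_1,\ldots,\phi_{H_Z}$ on $P/(P\cap I)$ whose common kernel is the torsion submodule, and choose $0\ne b_0\in A_R$ which kills that submodule. For large $d$ put
\[
e=\lfloor\delta d/3\rfloor\,,\qquad m=\lfloor\delta d/(3C_1N)\rfloor\,,\qquad n=d-m\,.
\]

We first construct the auxiliary polynomials. Since $b_n^{-1}S_n$ is the inverse of $\tau^n$, the map $f\mapsto f^\sharp$ is a surjection from $P\otimes K$ onto $K[\bG']_{\le N}$. Choose monomials $e_1,\ldots,e_H$ whose images form a basis. We look for
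\[
f=\textstyle\sum_ic_ie_i\quad\text{with }c_i\in A_{\le e}\otimes L\quad\text{and}\quad\phi_j(f^\sharp)=0\text{ for all }j\,.
\]
Each $\phi_j(f^\sharp)$ has degree at most $e+C_1Nn+O(1)$. So this is a linear system over $L$ with at most $(C_1N+1)H_Zd$ equations. There are $Ha$ unknowns, where $a=\dim A_{\le e}\ge\delta d/4$. A $K$-subspace of $K^H$ of dimension $u$ projects injectively to some $u$ coordinates, so it meets $(A_{\le e}\otimes L)^H$ in $L$-dimension at most $ua$. Hence the solutions span a $K$-subspace of codimension at most $(C_1N+1)H_Zd/a$. By (\ref{EqN}) this is less than $H^\circ(N)$.

The coefficients of the system have height $O(q^n)$. So there is a basis of solutions $f$ of height $O(dq^n)$. Let $\mathcal F_d$ be the set of the corresponding $f^\sharp$. Their height is $O(dq^{d-m})$, and thus $\mathcal F_d$ satisfies the hypotheses of Proposition~\ref{PropStepanov}.

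Now let $\Frob_x\in\GG'$, and let $\fm$ be a divisor of $\fz(x)$ of finite degree at least $\delta d$. Discarding $O(1)$ points we may assume $b_0(x)\ne0$. Let $f$ belong to our basis. The matrix $b_n^{-1}S_n$ is regular on the complement $W$ of $V(J)\cup\ldots\cup V(\sigma^{n-1}J)$ in $\Spec A_R$. Since the $\phi_j$ kill $f(b_n^{-1}S_nY)$, the polynomial $b_0f(b_n^{-1}S_nY)$ lies in $I$ locally on $W$. As $\fm$ is prime to $\chr(x)$, the scheme $\Spec(A/\fm\otimes\F_{q^d})$ maps into $W$ under $x$. Over this scheme $\pi_x$ lies in $Z_M$, and by (\ref{EqInG}) also in the closure of $\bG'$. Therefore
\[
b_0(x)\,f(x;\Theta_x)\equiv0\pmod\fm\,.
\]
By (\ref{EqCut}) the left hand side has degree at most $e+C_1Nm+O(1)<\delta d$. So it is zero, and $f^\sharp(x;\pi_x)=0$. The theorem now follows from Proposition~\ref{PropStepanov}.
\end{proof}

The theorem says nothing about the characteristic point. For it we use the same cut with a different auxiliary polynomial.

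\begin{Proposition}\label{PropAnomalous}
If $\ulM$ is pure, then $\PP_d\bigl(\chr(x)\text{ divides }\det(1-\pi_x)\bigr)$ is negligible.
\end{Proposition}

\begin{proof}
Let $e_0=1,e_1,\ldots,e_h$ be all monomials of degree $\le s$ in $Y$. Put $m=\lfloor\eta d\rfloor$, $n=d-m$ and $e=\lfloor(1-\frac1{2h+2})n\rfloor$, where $\eta>0$ is so small that $e+C_1sm<n$. Write $\det(1-T_nY)=\sum u_ie_i$. Then $u_0=1$, and the $u_i$ have degree $O(n)$ and height $O(q^n)$.

For $0\le j<n$ consider the points $p_j:A\otimes L\to L$, $a\otimes u\mapsto c^*(a)^{q^j}u$. They are distinct. The $hn$ equations
\[
p_j(f_i)=p_j(u_i)\,p_j(f_0)\qquad(1\le i\le h,\ 0\le j<n)
\]
for $f_0,\ldots,f_h\in A_{\le e}\otimes L$ have $(h+\frac12)n+O(1)$ unknowns. So there is a non-zero solution of height $O(n^2q^n)$. We have $f_0\ne0$, since otherwise every $f_i$ would have $n>e$ zeroes. Put $f=\sum f_ie_i$.

Suppose that $\chr(x)$ has degree $d$ and divides $\det(1-\pi_x)$. The specializations of the $p_j$ at $x$ are $n$ distinct points above $\chr(x)$. At each of them $f(x;\Theta_x)$ has the same value as $f_0(x)\det(1-\pi_x)$, namely zero. Its degree is less than $n$. So $f(x;\Theta_x)=0$ and $f^\sharp(x;\pi_x)=0$.

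The constant term of $f^\sharp$ is non-zero. By Lemma~\ref{LemmaWeights} the zero matrix lies in the closure of each component of $\bG$, so $f^\sharp$ is not a zero divisor on $\bG$. Its products with the monomials of degree $\le N-s$ therefore span a subspace of $K[\bG]_{\le N}$ of codimension
\[
\dim K[\bG]_{\le N}-\dim K[\bG]_{\le N-s}=O(N^{g-1})\,.
\]
For a large fixed $N$ we conclude by Proposition~\ref{PropStepanov}, applied with $Z=\emptyset$ and $G'=G$.
\end{proof}

\section{The geometric sieve}\label{SectSieve}

\begin{Theorem}\label{ThmSieve}
Let $\ulM$ be a mixed $A$-motive over $L$ and let $Z$ be as in Definition~\ref{DefZ}. Assume that
\begin{enumerate}
\item[(a)] $G^\circ$ has no non-trivial unipotent quotient, and
\item[(b)] the extension of $L$ cut out by all the $\rho_\ell$ has a finite constant field $\F_{q^a}$.
\end{enumerate}
Then there is a $\kappa>0$ such that, uniformly in $d$ and $k$,
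\begin{align*}
\mu_d\bigl(\gamma\in\GG'\text{ and $\fz(\gamma)$ has a prime factor of degree}\ge k\bigr)&=O(k^{-\kappa})\,,\\
\PP_d\bigl(\Frob_x\in\GG'\text{ and $\fz(x)$ has a prime factor of degree}\ge k\bigr)&=O(k^{-\kappa}+d^{-\kappa})\,.
\end{align*}
In particular, for every ideal $\fm\ne0$,
\[
\PP_d\bigl(\Frob_x\in\GG',\ \fz(x)=\fm\bigr)=\mu_d\bigl(\gamma\in\GG',\ \fz(\gamma)=\fm\bigr)+o(1)\,,
\]
and the main term depends only on $d$ modulo $a$.
\end{Theorem}

\begin{proof}
Let $k$ be large. Let $\Lambda$ be the set of primes with $k\le\deg\ell<2k$, and let $\nu=O(q^{2k})$ be their number. Let $n(\gamma)$ be the number of $\ell\in\Lambda$ dividing $\fz(\gamma)$. We use the weight
\[
W(\gamma)=\frac{n(\gamma)\,\bigl(\nu+1-n(\gamma)\bigr)}{\nu}\quad\text{for }\gamma\in\GG'\,,\qquad W(\gamma)=0\quad\text{otherwise.}
\]
On $\GG'$ it satisfies $1\le W\le n$ whenever $n\ge1$, and $W=1$ if $n=\nu$. It is a combination of $O(\nu^2)$ bounded class functions, each of which involves only two primes of $\Lambda$ and a fixed power of $\lambda$. By Lemma~\ref{LemmaCheb} there is a constant $C_2\ge1$ with
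\begin{equation}\label{EqTransfer}
\EE_d\,W(\Frob_x)=\int W\,d\mu_d+O(q^{-k})\qquad\text{for all }d\ge C_2k\,.
\end{equation}
Here and below the $O(k\nu)$ points with $\chr(x)\in\Lambda$ are absorbed in the error term.

By (b) the integral depends only on $d$ modulo $a$. We may therefore compute it from (\ref{EqTransfer}) in a degree $d'\equiv d$ with $C_2k\le d'<C_2k+a$. Let $x\in X_{d'}$, and evaluate at $\pi_x$ a fixed finite set of polynomials defining $Z_M$. If all values vanish, then $n(\Frob_x)=\nu$ and $W\le1$. Otherwise $\fz(x)$ divides a non-zero element of degree $O(d')$, so $W\le n=O(d'/k)=O(1)$. Thus $W$ is bounded on $X_{d'}$. It vanishes unless $\Frob_x\in\GG'$ and $\deg\fz(x)\ge k\ge d'/(2C_2)$. Theorem~\ref{ThmGCD} with $\delta=1/(2C_2)$ and (a) now give
\[
\int W\,d\mu_d=O(k^{-\kappa})\qquad\text{for all }d\,.
\]
Summing over $k,2k,4k,\ldots$ proves the first estimate. For the second we sum (\ref{EqTransfer}) over those $2^ik$ which are at most $d/C_2$. The remaining primes have degree greater than $d/C_2$, and Theorem~\ref{ThmGCD} covers them directly. For the last assertion apply Lemma~\ref{LemmaCheb} to the primes of degree less than $k$, and let first $d$ and then $k$ tend to infinity.
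\end{proof}

\section{The motive of a point}

From now on $E$ is an abelian Anderson $A$-module over $L$ whose motive $\ulM=\Hom_\Fq(E,\mathbb G_a)$ is pure of rank $r$ and weight $w$. Then $\dim E=rw$ by \cite[Proposition 1.2]{BH}. Recall that $E\mapsto\ulM$ is fully faithful, and that $E[\fm](\Ls)$ is the module of $\tau$-equivariant $L$-linear maps $M/\fm M\to\Ls$; see \cite{An,Ha}. We fix $\alpha\in E(L)$ and assume throughout:
\begin{enumerate}
\item[(i)] $\ulM$ is semisimple, and $\End(E)\otimes_AQ$ is a separable $Q$-algebra;
\item[(ii)] $e(\alpha)\ne0$ for every non-zero $e\in\End(E)$.
\end{enumerate}
If $\ulM$ is simple, its endomorphism algebra is a division algebra \cite[Theorem 7.8]{BH}, and (ii) says that $\alpha$ is not torsion. If (ii) fails, then $A\alpha$ is confined to the kernel of a non-zero endomorphism.

Let $\mathcal D$ be the module of pairs $(b,y)\in Q\times E(\Ls)$ such that $(ab,ay)\in A\cdot(1,\alpha)$ for some $a\ne0$ in $A$, taken modulo $A\cdot(1,\alpha)$. It is an extension of $Q/A$ by the torsion of $E$. Applying $\Hom_A(Q_\ell/A_\ell,\,\cdot\,)$ gives the extended Tate module
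\[
0\longrightarrow T_\ell E\longrightarrow\wt T_\ell\longrightarrow A_\ell\longrightarrow0\,;
\]
compare \cite{Pi}. It comes from an $A$-motive, by the following form of the usual correspondence between points and extensions. Let $\Omega=\Omega^1_{A/\Fq}$. The residue pairing at $\infty$ gives an exact sequence
\[
0\longrightarrow\Omega\otimes L\longrightarrow L((t))\,dt\longrightarrow\Hom_\Fq(A,L)\longrightarrow0\,.
\]
Pull it back along the $\tau$-equivariant map $M\to\Hom_\Fq(A,L)$ which sends $m$ to $a\mapsto m(a\alpha)$. We obtain a mixed $A$-motive
\[
0\longrightarrow(\Omega\otimes L,\sigma)\longrightarrow\ulM_\alpha\longrightarrow\ulM\longrightarrow0\,,\qquad m\longmapsto\bar m\,,
\]
and an equivariant map $\psi:M_\alpha\to L((t))\,dt$ with $\Res\psi(m)=\bar m(\alpha)$. Send $(b,y)\in\mathcal D[a]$ to the functional $m\mapsto\Res(b\,\psi(m))-\bar m(y)$ on $M_\alpha/aM_\alpha$. This is a Galois equivariant map of extensions, from $\mathcal D[a]$ to the module of $\tau$-equivariant functionals, and it is bijective on both ends. Hence $\wt T_\ell$ is isomorphic to the dual of $T_\ell\ulM_\alpha$.

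Let $V=T_\lambda E\otimes Q_\lambda$ and $\wt V=\wt T_\lambda\otimes Q_\lambda$. We let the monodromy groups $G$ of $\ulM$ and $\wt G$ of $\ulM_\alpha$ act on these spaces.

\begin{Proposition}\label{PropKummer}
The group $G^\circ$ is reductive and $\wt G=V\rtimes G$. In particular $\wt G^\circ$ has no non-trivial unipotent quotient.
\end{Proposition}

\begin{proof}
We use two results on $A$-motives over finitely generated fields. The Tate conjecture says that $\Hom(\ulM,\ulM')\otimes Q_\lambda=\Hom_\GG(V_\lambda\ulM,V_\lambda\ulM')$; see \cite[Theorem 9.8]{BH}. Stalder \cite[Theorem 1.1]{St} proves that $V_\lambda\ulM$ is semisimple if $\ulM$ is. By (i) the representation $V$ is thus semisimple with separable commutant. So it stays semisimple over an algebraic closure $k$ of $Q_\lambda$, and $G^\circ$ is reductive.

The group $\wt G(k)$ acts on the affine space $\mathbb A$ formed by the preimages of $1$ in $\wt V_k$, and it surjects onto $G(k)$. The kernel $U\subset V_k$ consists of translations. It is stable under $G(k)$, which contains the scalars, so it is a subspace. Now $G(k)$ acts on $\mathbb A/U$. A scalar different from $1$ has a unique fixed point there, and since it is central, this point is fixed by $G(k)$. So the projection $V_k\to V_k/U$ extends equivariantly to $\wt V_k$.

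Suppose $U\ne V_k$. By semisimplicity $V_k/U$ embeds into $V_k$, so the restriction map $\Hom_\GG(\wt V,V)\to\End_\GG(V)$ is non-zero. By the Tate conjecture there is a morphism $j:\ulM\to\ulM_\alpha$ which lifts a non-zero endomorphism $e$ of $\ulM$. The map $\psi\circ j$ is zero. Otherwise the image of a lattice at $\infty$ would be a lattice in $L((t))\,dt$ on which $t^{k'}\sigma^{l'}$ is an isomorphism for some $k',l'>0$, which is absurd. Taking residues gives $e(\alpha)=0$, contrary to (ii). So $U=V_k$. Finally, the commutators with scalars fill up $V$, which gives the last assertion.
\end{proof}

Recall that $E$ is \emph{uniformizable} if at some place $v_\infty$ of $L$ above $\infty$ its exponential map is surjective.

\begin{Lemma}\label{LemmaUnif}
If $E$ is uniformizable, then the decomposition group at $v_\infty$ acts on $\mathcal D$ through a finite quotient. In particular $\ulM_\alpha$ satisfies condition (b) of Theorem~\ref{ThmSieve}.
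\end{Lemma}

\begin{proof}
The exponential is \'etale and defined over $L_{v_\infty}$, and its kernel is a finitely generated $A$-module \cite{An}. So this kernel and one logarithm of $\alpha$ are defined over a finite separable extension of $L_{v_\infty}$. Every division point of $A\alpha$ is the exponential of an element of their $Q$-span, and hence is defined over the same field.
\end{proof}

\section{Inertia groups}

This section is needed only for the positivity of the densities. Let $I_\ell\subset\GG$ be the closed normal subgroup generated by the inertia groups at the places above $\ell$. For almost all $\ell$ these places lie in $X$. Then $I_\ell$ acts trivially on $\wt T_{\ell'}$ for every $\ell'\ne\ell$.

\begin{Lemma}\label{LemmaTame}
There is a constant $C_3$ such that the following holds for almost all $\ell$ and every place $v$ of $L$ above $\ell$. Let $\F/\F_\ell$ have degree $r!$. There is a surjection $\chi$ from the inertia group at $v$ onto $\F^\times$ such that every character of inertia in the semisimplification of $E[\ell]\otimes\Fbar_\ell$ is a monomial, with exponents between $0$ and $C_3$, in the $\F_\ell$-conjugates of $\chi$.
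\end{Lemma}

\begin{proof}
We follow \cite{Ra}. Let $\mathcal O$ be the completed strict henselization of $R$ at $v$, and put $q_\ell=\#\F_\ell$. Let $N$ be the summand of $M/\ell M\otimes_R\mathcal O$ on which $\F_\ell$ acts through the embedding induced by $c^*$. The cokernel of $\tau$ lives on this summand only; compare \cite[Proposition 8.8]{BH}. So the $q_\ell$-linear map $\phi=\tau^{\deg\ell}$ on $N$ has a cokernel of length at most $C_3=[L:Q]\dim E$. The module $E[\ell]$ consists of the $\phi$-equivariant linear forms on $N$.

A composition factor of $E[\ell]$ under inertia is a line over an extension $\F'/\F_\ell$ of degree $h\le r$. It corresponds to a torsion free subquotient $N'$ of $N$, on which $\coker\phi$ again has length at most $C_3$. The lattice $\F'N'$ is $\phi$-stable, and passing to it lowers the length of $\coker\phi$ by $q_\ell-1$ times the length of $\F'N'/N'$. So $\F'N'=N'$ if $q_\ell>C_3+1$. Hence $N'$ has a basis $(e_i)_{i\in\Z/h\Z}$ of $\F'$-eigenvectors with $\phi e_i=a_ie_{i+1}$ and $0\le v(a_i)\le C_3$. The value $\xi$ at $e_0$ of a non-zero equivariant form satisfies
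\[
\xi^{q_\ell^h-1}=\prod_{i=0}^{h-1}a_i^{\,q_\ell^{h-1-i}}\,.
\]
So inertia acts through a product of conjugates of the fundamental character of order $q_\ell^h-1$, with exponents $v(a_i)$. That character is the norm of the fundamental character $\chi$ of order $\#\F^\times$.
\end{proof}

\begin{Proposition}\label{PropInertia}
Let $E$ be uniformizable. For almost all $\ell$, every coset $\gamma I_\ell$ in $\GG$ contains an element without non-zero fixed vectors in $E[\ell]$.
\end{Proposition}

\begin{proof}
Let $\overline V=\bigoplus W$ be the semisimplification of the $\GG$-module $E[\ell]\otimes\Fbar_\ell$, with irreducible summands $W$. For each $v\mid\ell$ choose an inertia element $\iota_v$ whose order on $\overline V$ is prime to $p$ and for which $\chi(\iota_v)$ generates $\F^\times$.

We first show that for almost all $\ell$, on each $W$ some $\iota_v$ acts non-trivially. Otherwise the tame character $\det W$ is unramified on $X$. By Lemma~\ref{LemmaUnif} its restriction to the decomposition group at $v_\infty$ has bounded order. By class field theory its order then divides an integer $m$ independent of $\ell$. So for a fixed point $x_0$, the $m$-th power of some non-empty product of eigenvalues of $\pi_{x_0}$ is congruent to $1$ modulo a prime above $\ell$. By purity none of these powers equals $1$. This leaves finitely many $\ell$.

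Let the torus $\mathbb T=(\F\otimes_{\F_\ell}\Fbar_\ell)^\times$ act on each eigenspace of $\iota_v$ through a monomial from Lemma~\ref{LemmaTame} which gives the eigenvalue. This defines a polynomial homomorphism $P_v:\mathbb T\to\GL(\overline V)$ of bounded degree which preserves each $W$ and maps $\F^\times$ onto $\langle\iota_v\rangle$. Let $H$ be the connected algebraic group generated by the images of all $\GG$-conjugates of the $P_v$. Each element of $H$ is a product of at most $2r^2$ elements of these images.

Suppose that $\det(1-\gamma\iota)=0$ for all $\iota\in I_\ell$. If $P_1,\ldots,P_j$ are conjugates of the $P_v$ and $j\le2r^2$, then $\det\bigl(1-\gamma P_1(u_1)\cdots P_j(u_j)\bigr)$ is a polynomial of bounded degree which vanishes on $(\F^\times)^j$. For large $\ell$ it is identically zero. So $\det(1-\gamma h)=0$ for all $h\in H$.

The fixed space in $W$ of the unipotent radical of $H$ is non-zero and $\GG$-stable, so $H$ is reductive. Restrict $P_v$ to the scalars $\mathbb G_m\subset\mathbb T$. A positive multiple of this cocharacter agrees modulo $[H,H]$ with a central cocharacter of $H$. Let $\zeta$ be the sum of these central cocharacters and of all their conjugates under the image of $\GG$. It commutes with $\GG$, so it is scalar on each $W$. All weights of the $P_v$ on $\mathbb G_m$ are non-negative, and on each $W$ one of them is positive. Taking determinants shows that $\zeta$ has positive weight on each $W$. Hence $\det(1-\gamma\zeta(u))$ is a polynomial in $u$ with constant term $1$, a contradiction.
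\end{proof}

\section{Primitive points}

For $x\in X_d$ and $\gamma\in\GG$ we put
\[
B(x)=E_x(\F_{q^d})/A\alpha\,,\qquad B_\ell(\gamma)=T_\ell E\,/\,(\gamma-1)\wt T_\ell\,,\qquad B(\gamma)=\prod_\ell B_\ell(\gamma)\,.
\]
Then
\begin{equation}\label{EqKummer}
B(x)\otimes A_\ell\cong B_\ell(\Frob_x)\qquad\text{for }\ell\ne\chr(x)\,.
\end{equation}
Indeed, let $a$ generate a power of $\ell$. The Kummer map from $E_x(\F_{q^d})/a$ to $E[a]/(\Frob_x-1)$ is injective, and both sides have the order of $E_x(\F_{q^d})[a]$. So it is bijective, and it sends $A\alpha$ onto the image of $(\Frob_x-1)\wt T_\ell$.

\begin{Definition}\label{DefCyclic}
A component of $G$ is \emph{of cyclic type} if it contains an element whose minimal polynomial has degree $r$. We let $\GG^\cyc\subset\GG$ be the preimage of the union of these components. For a finite $A$-module $B$ we put
\[
c_d(B)=\mu_d\bigl(\gamma\in\GG^\cyc:\ B(\gamma)\cong B\bigr)\,.
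\]
\end{Definition}

If $G$ is connected and a single Frobenius polynomial has distinct roots, then $\GG^\cyc=\GG$.

\begin{Theorem}\label{ThmMain}
Let $E$ be a pure abelian Anderson $A$-module of weight $w$ over $L$, and let $\alpha\in E(L)$. Assume (i) and (ii).
\begin{enumerate}
\item If $x\in X_d$ and $\Frob_x\notin\GG^\cyc$, then $\#B(x)\ge q^{wd}$.
\item For every $\delta>0$ the probability $\PP_d\bigl(\Frob_x\in\GG^\cyc,\ \#B(x)\ge q^{\delta d}\bigr)$ tends to $0$.
\end{enumerate}
Assume moreover that $E$ is uniformizable.
\begin{enumerate}\setcounter{enumi}{2}
\item For every finite $A$-module $B$ we have
\[
\PP_d\bigl(B(x)\cong B\bigr)=c_d(B)+o(1)\qquad\text{as }d\to\infty\,.
\]
The $c_d(B)$ are periodic in $d$ with a common period, and $\sum_Bc_d(B)=\mu_d(\GG^\cyc)$.
\item There is a finite set $\Sigma$ of primes, depending only on $E$ and $\alpha$, with the following property. One has $c_d(B)>0$ if and only if some $\gamma\in\GG_d\cap\GG^\cyc$ satisfies $B_\ell(\gamma)\cong B\otimes A_\ell$ for all $\ell\in\Sigma\cup\supp B$.
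\end{enumerate}
\end{Theorem}

\begin{proof}
1. The algebra $\End(\ulM_x)\otimes Q_\lambda$ acts faithfully on the Tate module \cite[Proposition 9.7]{BH}. So the minimal polynomial $f$ of $\pi_x$, which has coefficients in $A$, has degree less than $r$. Since $\pi_x$ acts trivially on $E_x(\F_{q^d})$, this module is killed by $f(1)$. By Lemma~\ref{LemmaWeights} the element $f(1)$ is non-zero of degree at most $(r-1)wd$. So $A\alpha$ has at most $q^{(r-1)wd}$ elements, whereas $\#E_x(\F_{q^d})=q^{rwd}$.

\smallskip
2. We apply Definition~\ref{DefZ} to $\ulM_\alpha$ and to the subscheme $Z\subset\GL_{r+1}$ of those $h$ for which all $r\times r$ minors of $h-1$ vanish. The ideal of these minors is unchanged on passing to the dual. So $\fz(\gamma)$ is the Fitting ideal of $B(\gamma)$.

We claim that $\GG^\cyc\subset\GG'$. Let $G_1$ be a component of cyclic type. By Proposition~\ref{PropKummer} the component of $\wt G$ above it is $V\times G_1$, and $Z$ meets it in the pairs $(v,h)$ for which $v$ and $(h-1)V$ do not span $V$. The elements of $G_1$ whose minimal polynomial has degree less than $r$ form a proper closed subset. Both this subset and $G_1$ are stable under scalars, and each orbit of the scalars contains only finitely many elements with eigenvalue $1$. Therefore $h-1$ has corank at least one in codimension at least one, and corank at least two in codimension at least two. Where the corank is exactly one, $Z$ imposes one further condition on $v$. This proves the claim.

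The element $\det(1-\pi_x)$, formed on $\ulM_x$, kills $E_x(\F_{q^d})$. So by Proposition~\ref{PropAnomalous}
\begin{equation}\label{EqCharPart}
\PP_d\bigl(B(x)\otimes A_{\chr(x)}\ne0\bigr)\longrightarrow0\,.
\end{equation}
Now 2 follows from (\ref{EqKummer}) and Theorem~\ref{ThmGCD}.

\smallskip
3. By Proposition~\ref{PropKummer} and Lemma~\ref{LemmaUnif}, Theorem~\ref{ThmSieve} applies to $\ulM_\alpha$. Condition (b) gives the periodicity. Let $k$ exceed the degrees of the primes in $\supp B$. The set of $\gamma\in\GG^\cyc$ with $B_\ell(\gamma)\cong B\otimes A_\ell$ for all $\deg\ell<k$ is defined modulo a fixed ideal, so Lemma~\ref{LemmaCheb} applies to it. By Theorem~\ref{ThmSieve} its measure is $c_d(B)+O(k^{-\kappa})$. By the same theorem together with 1, (\ref{EqKummer}) and (\ref{EqCharPart}), the probability that it contains $\Frob_x$ is $\PP_d(B(x)\cong B)+O(k^{-\kappa})+o(1)$. Letting $k\to\infty$ gives the asymptotic formula.

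By Theorem~\ref{ThmSieve}, almost every $\gamma\in\GG_d\cap\GG^\cyc$ has $B_\ell(\gamma)=0$ for all but finitely many $\ell$. Moreover $B_\ell(\gamma)$ is finite unless $\gamma$ has eigenvalue $1$ on $T_\ell E$. That happens on a null set, by Lemma~\ref{LemmaWeights} and Proposition~\ref{PropSmall} with $\lambda=\ell$. So $B(\gamma)$ is almost surely finite, which gives the value of the sum.

\smallskip
4. Let $\Sigma$ consist of $\lambda$, the primes below places outside $X$, and the exceptions in Proposition~\ref{PropInertia}. The condition is clearly necessary. If it holds, the $\gamma$ satisfying it form a non-empty open subset $\mathcal U$ of $\GG_d$. Choose $k$ larger than the degrees of the primes in $\Sigma\cup\supp B$, and so large that by Theorem~\ref{ThmSieve} the set
\[
\mathcal U'=\{\,\gamma\in\mathcal U:\ B_\ell(\gamma)=0\text{ whenever }\deg\ell\ge k\,\}
\]
has positive measure. Let $\gamma\in\mathcal U'$. For each of the finitely many $\ell\notin\Sigma\cup\supp B$ of degree less than $k$, Proposition~\ref{PropInertia} provides $\iota_\ell\in I_\ell$ with $B_\ell(\gamma\iota_\ell)=0$. We may take $\iota_\ell$ from a finite set of representatives for the action on $E[\ell]$. It acts trivially on $\Fbar_q$ and on all other extended Tate modules. So $\gamma'=\gamma\prod\iota_\ell$ lies in $\GG_d\cap\GG^\cyc$ and has $B(\gamma')\cong B$. Thus finitely many translates of the set defining $c_d(B)$ cover $\mathcal U'$, and $c_d(B)>0$.
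\end{proof}

\begin{Example}
Let $\varphi$ be a Drinfeld module of rank $n$ over $L$ with $\End_{\Ls}(\varphi)=A$. Its monodromy group is $\GL_n$ by \cite{PR}. Let $E$ be an abelian Anderson module whose motive is the $j$-th exterior power of that of $\varphi$, where $1\le j\le n$. It is pure and uniformizable, of rank $\binom nj$ and dimension $\binom{n-1}{j-1}$. Its monodromy group is connected and acts absolutely irreducibly with distinct weights. So $E$ is simple, (i) holds, and $\GG^\cyc=\GG$. Theorem~\ref{ThmMain} therefore applies to every non-torsion point $\alpha\in E(L)$, and the $c_d(B)$ form a probability distribution on the finite $A$-modules.
\end{Example}

\end{document}
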